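\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rk}{\mathrm{rk}\,}

\title{\sffamily\bfseries Jacobians of rank $1$ by a minimality argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J$ be the Jacobian of a curve $y^2=(x-a_1)\cdots(x-a_{2g+1})$ over a number field. Koymans and Morgan proved that a generic such $J$ is absolutely simple and has infinitely many quadratic twists of rank exactly $1$. We give a short proof of their theorem, using $4g$ places of multiplicative reduction instead of $4g^2+4g-1$. In place of an auxiliary twist with a prescribed Selmer group, we take a twist of minimal Selmer rank in a class defined by local solubility conditions.
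\end{abstract}

\section{Introduction}

\subsection{Background and results}

It is not known which integers occur as ranks of $g$-dimensional abelian varieties over a given number field. Explicit points bound the rank from below and descent bounds it from above, but it is hard to make the two bounds meet infinitely often. For rank $1$, Koymans and Morgan \cite{KM} achieved this in every dimension.

\begin{theorem}[Koymans--Morgan]\label{tFirst}
For every number field $K$ and every $g\geq1$, there are infinitely many non-isomorphic curves $y^2=(x-a_1)\cdots(x-a_{2g+1})$, with distinct $a_i\in K$, whose Jacobians are absolutely simple and of rank $1$ over $K$.
\end{theorem}

They deduce this from a theorem on the quadratic twists of one fixed Jacobian. Our aim is a simpler proof of that theorem. Fix distinct $a_1,\dots,a_{2g+1}\in O_K$, and let $J$ be the Jacobian of
\[
C: y^2=f(x),\qquad f(x)=(x-a_1)\cdots(x-a_{2g+1}).
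\]
We write $C^t$ for the twist $ty^2=f(x)$ and $J^t$ for its Jacobian.

\begin{definition}[\cite{KM}]
A finite place $w\nmid2$ is \emph{multiplicative of type $\{i,j\}$} if $a_i-a_j$ is a uniformiser at $w$ and $a_k-a_l$ is a unit at $w$ for every other pair $\{k,l\}$.
\end{definition}

\begin{theorem}\label{tMain}
Put $B=2^{4g+2}g^2$. Suppose that for each $1\leq j\leq2g$ there are two multiplicative places of type $\{j,2g+1\}$ and of norm at least $B$. Then $J$ is absolutely simple, and $\rk J^t(K)=1$ for infinitely many $t\in K^\times/K^{\times2}$.
\end{theorem}

The main theorem of Koymans and Morgan \cite[Theorem 1.3]{KM} has the same conclusion for $J$ that are \emph{$B$-generic}, with $B$ depending only on $g$. That condition asks for $4g^2+4g-1$ multiplicative places, among them $2g$ places of norm at least $B$ for each type $\{j,2g+1\}$. Since $2g\geq2$, Theorem~\ref{tMain} contains their theorem. As in their work, the twists we find have $2$-Selmer rank $2g+1$ and a point of infinite order of the form $[P]-[\infty]$.

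Theorem~\ref{tFirst} follows at once. The Chinese remainder theorem provides $a_i$ satisfying the hypothesis, and $C^t$ can be written as $y^2=\prod_i(x-ta_i)$. The $J^t$ are geometrically isomorphic to $J$. They fall into infinitely many $K$-isomorphism classes, because $J^t$ has bad reduction at every odd place where $J$ has good reduction and $t$ has odd valuation.

\subsection{Related results}

Mazur and Rubin \cite{MR} found elliptic curves of rank $0$ over every number field. Koymans and Pagano \cite{KP1} combined descent with Kai's theorem \cite{Kai} on prime values of linear forms in their work on Hilbert's tenth problem; see also \cite{ABHS}. Elliptic curves of rank $1$ over every number field were then obtained by Koymans--Pagano \cite{KP2} and by Zywina \cite{Zyw1}, who has since reached all ranks up to $4$ \cite{Zyw2}. For Jacobians of higher genus see also \cite{GP}.

The work closest to ours is \cite{KM}. From it and from \cite{KP1,KP2} we take the family of twists, the use of Kai's theorem, and the role of multiplicative places. Lowering Selmer ranks by means of such places is an idea of Harpaz \cite{Har}. Proposition~\ref{pLower} below is a one-prime variant of the two-prime step in \cite[Proposition 4.10]{Har} and \cite[\S3.2]{KM}. Shrinking a Selmer group with auxiliary primes, while keeping local solubility, is the principle of Swinnerton-Dyer's method \cite{CSS}. Reading a Selmer group off a graph of residue symbols, as we do in \S\ref{sPrimes}, is familiar from the congruent number problem \cite{Feng}.

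\subsection{Overview of the paper and method of proof}

Put $L_0=Y$ and $L_k=X-a_kY$. If $t=\prod_kL_k(x,y)\neq0$, then $C^t$ has an obvious rational point. Koymans and Morgan first construct an auxiliary twist whose Selmer group has dimension $4g^2+4g-1$ and a basis with prescribed ramification. They then choose $(x,y)$ so that the primes from Kai's theorem cut this group down to dimension $2g+1$.

We construct no such basis. We consider twists by $\prod_k\ell_k$, where $(\ell_k)$ is only required to look like $(L_k(x,y))$ locally, and call such tuples \emph{templates}. The proof has two steps.
\begin{itemize}
\item Kai's theorem turns a template into a twist with a point of infinite order, without enlarging the Selmer group (\S\ref{sPrimes}).
\item Multiplying one $\ell_k$ by one well-chosen prime lowers the Selmer rank, unless all Selmer elements satisfy a certain linear relation. A template of minimal Selmer rank therefore satisfies all these relations, and they leave room for only $2g+1$ dimensions (\S\ref{sMinimal}).
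\end{itemize}
Section~\ref{sPrelim} contains the local computations and the lowering step. Besides Kai's theorem and the standard theory of $2$-descent, we use Hilbert reciprocity, Dirichlet's theorem for ray classes, and Weil's bound for character sums. No result of \cite{KM} is assumed.

\section{Preliminaries}\label{sPrelim}

Put $n=2g+1$. Let $S$ consist of the infinite places, the places dividing $2\prod_{i<k}(a_i-a_k)$, and the finite places of norm at most $n$. We write $O_v$ for the valuation ring of $K_v$, with $O_v=K_v$ if $v$ is infinite. Hilbert symbols and the Weil pairing take values in $\F_2$.

\subsection{Descent on Jacobians}

The classes $D_i=[(a_i,0)]-[\infty]$ generate $J^t[2]$, subject only to $\sum_iD_i=0$. The Weil pairing is given by $\langle D_i,D_j\rangle=1$ for $i\neq j$ and $\langle D_i,D_i\rangle=0$. We thus identify all the $J^t[2]$ with one symplectic space $M$ of dimension $2g$. The vectors
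\[
E_j=D_j+D_n\qquad(1\leq j\leq2g)
\]
form a basis of $M$, and $\langle E_i,E_j\rangle=1$ for $i\neq j$.

For a field $F\supseteq K$ we have $H^1(F,M)=F^\times/F^{\times2}\otimes M$, a group which we write additively. Pairing a class $z$ with $m\in M$ gives an element $z(m)\in F^\times/F^{\times2}$. The Kummer map $\delta_t\colon J^t(F)\to H^1(F,M)$ has kernel $2J^t(F)$ and is described as follows \cite{Sch}, \cite[\S4]{Sto}. Each point of $J^t(F)$ is represented by an $F$-rational divisor $D=\sum n_P[P]$ of degree $0$ that avoids the Weierstrass points, and
\begin{equation}\label{eKummer}
\delta_t(D)(D_k)=\prod_P(x(P)-a_k)^{n_P}.
\end{equation}
For a non-Weierstrass point $P\in C^t(F)$ we have $\delta_t([P]-[\infty])(D_k)=t(x(P)-a_k)$. On torsion points,
\begin{equation}\label{eTorsion}
\delta_t(D_i)=t\otimes D_i+\sum_{k\neq i}(a_i-a_k)\otimes(D_i+D_k).
\end{equation}
In particular $\delta_{tu}(m)=\delta_t(m)+u\otimes m$ for $m\in M$.

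Put $\cL_v(t)=\delta_t(J^t(K_v))$. The $2$-Selmer group $\Sel(t)$ of $J^t$ is the finite group of classes in $H^1(K,M)$ that lie in $\cL_v(t)$ for all $v$. By Tate local duality \cite[\S I.3]{Mil}, \cite[\S4]{PR}, the space $\cL_v(t)$ is its own orthogonal complement under
\[
(\alpha\otimes m,\beta\otimes m')_v=(\alpha,\beta)_v\langle m,m'\rangle .
\]
Hilbert reciprocity gives $\sum_v(z,z')_v=0$ for global classes $z$ and $z'$.

For a finite place $v\nmid2$, define $\partial_v(\alpha\otimes m)=\val_v(\alpha)m\in M$, so that
\[
\val_v z(m)\equiv\langle\partial_vz,m\rangle\pmod 2 .
\]
A class $z$ is \emph{unramified} at $v$ if $\partial_vz=0$.

\begin{lemma}\label{lGood}
Let $v\notin S$. If $\val_v(t)$ is even, then $\cL_v(t)$ is the group of unramified classes. If $\val_v(t)$ is odd, then $\partial_v\delta_t(m)=m$ for all $m\in M$, and every $z\in\cL_v(t)$ equals $\delta_t(\partial_vz)$.
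\end{lemma}

\begin{proof}
In the first case $J^t$ has good reduction at $v$, and the assertion is standard \cite[Proposition 4.13]{PR}. In the second case $\partial_v\delta_t(m)=m$ by \eqref{eTorsion}. So $\delta_t(M)$ has dimension $2g=\frac12\dim H^1(K_v,M)$, and hence is all of $\cL_v(t)$.
\end{proof}

If $r\notin S$ and $\val_r(t)$ is odd, let $\Sel(t;r)$ be the subgroup of $\Sel(t)$ of classes unramified at $r$. By Lemma~\ref{lGood} these classes are trivial at $r$, and
\begin{equation}\label{eSplit}
\Sel(t)=\delta_t(M)\oplus\Sel(t;r),\qquad\dim\delta_t(M)=2g.
\end{equation}

\subsection{Multiplicative places and absolute simplicity}

The next lemma has counterparts in \cite[\S3]{Har} and \cite[\S2]{KM}. We prove it directly from the formulas above.

\begin{lemma}\label{lMult}
Let $w$ be multiplicative of type $\{j,n\}$, let $\val_w(t)$ be even, and let $u\in O_w^\times$ be a non-square.
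\begin{enumerate}
\item[(i)] We have $\partial_w\delta_t(m)=\langle m,E_j\rangle E_j$ for $m\in M$, and $\partial_w\cL_w(t)=\{0,E_j\}$.
\item[(ii)] The unramified classes in $\cL_w(t)$ form the group $U=u\otimes E_j^\perp$, which is independent of $t$.
\item[(iii)] If $z\in\cL_w(t)$ and $z'\in\cL_w(tu)$ are both ramified, then $(z,z')_w=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first formula follows from \eqref{eTorsion}. Let $k\notin\{j,n\}$, and let $(x,y)$ be a non-Weierstrass point of $C^t$ over a finite extension of $K_w$. There $f(x)=ty^2$ has even valuation, and we claim that so does $x-a_k$. If $x$ is not integral, the $n$ factors of $f(x)$ have the same valuation, and $n$ is odd. If $x$ is integral and $x-a_k$ is not a unit, the other factors are units. This proves the claim. By \eqref{eKummer}, $\partial_w\cL_w(t)$ is therefore orthogonal to the $2g-1$ independent vectors $D_k$ with $k\notin\{j,n\}$. Their orthogonal complement is $\{0,E_j\}$.

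(ii) The unramified classes are the $u\otimes m$, and $(u\otimes m,z)_w=\langle m,\partial_wz\rangle$. Now use (i) and $\cL_w(t)=\cL_w(t)^\perp$.

(iii) Modulo $U$, which is orthogonal to both local conditions, we have $z=\delta_t(D_j)$ and $z'=\delta_t(D_j)+u\otimes D_j$. Hence $(z,z')_w=\langle E_j,D_j\rangle=1$.
\end{proof}

Koymans and Morgan derive the following lemma from work of Yelton \cite{Yel}. It also has a short direct proof, based like Yelton's on the action of inertia.

\begin{lemma}\label{lSimple}
If there is a multiplicative place of type $\{j,n\}$ for each $1\leq j\leq2g$, then $\End(J_{\overline K})=\Z$. In particular $J$ is absolutely simple.
\end{lemma}

\begin{proof}
Put $N_j(m)=\langle m,E_j\rangle E_j$. At a place of type $\{j,n\}$, take an inertia element $\sigma$ that moves the square root of a uniformiser. Lemma~\ref{lMult}(i) says that $\sigma Q-Q=N_j(2Q)$ for $Q\in J[4]$. So $\sigma$ acts on the $2$-adic Tate module as $1+2A$, where $A\equiv N_j\bmod2$. Since $N_j^2=0$, the binomial theorem shows that $(\sigma^d-1)/(2d)$ is integral and congruent to $N_j$ modulo $2$ for every $d\geq1$.

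Any $\phi\in\End(J_{\overline K})$ commutes with some $\sigma^d$, and hence with $N_j$ on $M$. Thus each $E_j$ is an eigenvector of $\phi$. The eigenvalues agree because $N_iE_j=E_i$ for $i\neq j$. So $\phi$ or $\phi-1$ kills $J[2]$ and is divisible by $2$. The free $\Z$-module $\End(J_{\overline K})$ therefore has rank $1$.
\end{proof}

The bound $B$ enters only through a standard fact, also used in \cite[\S2.2]{KM}.

\begin{lemma}\label{lWeil}
Let $q\geq B$ be an odd prime power and let $1\leq h\leq2g$. Given distinct $c_1,\dots,c_h\in\F_q$ and any $e_1,\dots,e_h\in\F_q^\times$, there is $s\in\F_q$ for which every $e_i(s-c_i)$ is a non-zero square.
\end{lemma}

\begin{proof}
Let $\chi$ be the quadratic character, and note that $\sqrt q\geq h2^h$. Expanding the product and applying Weil's bound \cite[Theorem 5.41]{LN} gives
\[
\sum_{s\in\F_q}\prod_{i=1}^h\bigl(1+\chi(e_i(s-c_i))\bigr)\geq q-(h-1)2^h\sqrt q\geq2^h\sqrt q .
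\]
The values $s=c_i$ contribute at most $h2^{h-1}$, which is smaller.
\end{proof}

\subsection{Variation of Selmer groups}

A \emph{prime element} is a generator of a non-zero prime ideal of $O_K$, and we use the same letter for its place. If $v\nmid2$ is finite and $\val_v(\alpha)$ is even, let $[\alpha/v]\in\F_2$ be $0$ if $\alpha$ is a square in $K_v$, and $1$ otherwise.

Let $T\supseteq S$ be a finite set of places, and let $A\subseteq T$ consist of finite places not dividing $2$. A prime element $p\notin T$ is \emph{attached to $A$ in $T$} if it is a non-square at the places of $A$ and a square at all other places of $T$. Infinitely many primes have such a generator. Indeed, choose by weak approximation an element with these local properties that is a unit at the finite places of $T$, and apply Dirichlet's theorem to its ray class for a large modulus supported on $T$.

If $p$ is attached to $A$ in $T$ and $\alpha$ has even valuation outside $T$, then Hilbert reciprocity for $(p,\alpha)$ reads
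\begin{equation}\label{eRec}
[\alpha/p]=\sum_{v\in A}\val_v(\alpha)\bmod2 .
\end{equation}
In particular $[q/p]=[p/q]$ for any prime element $q$ coprime to $2p$. Applying \eqref{eRec} to each $z(m)$, we also obtain
\begin{equation}\label{eRecM}
\sum_{v\in A}\partial_vz=0\qquad\text{if $z\in H^1(K,M)$ is unramified outside $T$ and trivial at $p$.}
\end{equation}

\begin{proposition}\label{pLower}
Let $T\supseteq S$ be a finite set containing all places where $t$ has odd valuation. Let $r\notin S$ have $\val_r(t)$ odd, let $w$ be multiplicative of type $\{j,n\}$ with $\val_w(t)$ even, and let $p$ be attached to $\{r,w\}$ in $T$. If some $z\in\Sel(t;r)$ is ramified at $w$, then $\dim\Sel(tp)<\dim\Sel(t)$.
\end{proposition}

\begin{proof}
Let $z'\in\Sel(tp;p)$. For $v\notin\{r,w,p\}$ we have $\cL_v(t)=\cL_v(tp)$, so $(z,z')_v=0$. The pairing also vanishes at $r$, where $z$ is trivial, and at $p$, where $z'$ is trivial. By reciprocity $(z,z')_w=0$. Lemma~\ref{lMult}(iii) shows that $z'$ is unramified at $w$, and then $z'\in\cL_w(t)$ by Lemma~\ref{lMult}(ii). Moreover $\partial_rz'=\partial_wz'=0$ by \eqref{eRecM}, so $z'$ is trivial at $r$.

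Hence $z'\in\Sel(t;r)$, and $z'\neq z$. So $\Sel(tp;p)$ is a proper subgroup of $\Sel(t;r)$, and \eqref{eSplit} completes the proof.
\end{proof}

\section{Twisting and additive combinatorics}

From now on we assume the hypothesis of Theorem~\ref{tMain}. For $1\leq j\leq2g$, let $w_j$ and $w_j'$ be the two given places of type $\{j,n\}$; they lie in $S$.

Let $K(S)\subseteq K^\times/K^{\times2}$ be the finite group of classes with even valuation outside $S$. A non-trivial class is a non-square at infinitely many places. So we may fix a finite non-empty set $R$ of places outside $S$ such that
\begin{equation}\label{eR}
\text{no non-trivial element of $K(S)$ is a square at every place of $R$.}
\end{equation}

Recall that $L_0=Y$ and $L_k=X-a_kY$ for $1\leq k\leq n$. For a tuple $\ell=(\ell_0,\dots,\ell_n)$ of non-zero elements of $O_K$, put
\[
t(\ell)=\ell_0\cdots\ell_n,\qquad T(\ell)=S\cup\{v:v\mid t(\ell)\}.
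\]
We call $\ell$ \emph{soluble at $v$} if some $(x,y)\in O_v^2$ satisfies $L_k(x,y)\in\ell_kO_v^{\times2}$ for all $k$.

\begin{definition}
The tuple $\ell$ is a \emph{template} if:
\begin{enumerate}
\item[(T1)] it is soluble at every place of $T(\ell)$, and no place outside $S$ divides two of the $\ell_k$;
\item[(T2)] $\ell_0$ has odd valuation at every place of $R$, and every $\ell_k$ has odd valuation at some place outside $S$;
\item[(T3)] for each $j$, all the $\ell_k$ are units at $w_j$, while at $w_j'$ the entries $\ell_j,\ell_n$ are uniformisers and the others are units.
\end{enumerate}
An index $k\in\{0,\dots,n\}$ is \emph{free at $v$} in each of the following cases:
\[
\text{(a) } v\notin S \text{ and } v\mid\ell_k;\qquad
\text{(b) } v=w_j \text{ and } k\notin\{j,n\};\qquad
\text{(c) } v=w_j' \text{ and } k\in\{j,n\}.
\]
\end{definition}

Note that $t(\ell)$ has even valuation at every $w_j$ and $w_j'$.

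\begin{lemma}\label{lFree}
If $\ell$ is a template and $k$ is free at $v$, then $\ell$ remains soluble at $v$ when $\ell_k$ is multiplied by any unit of $O_v$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be a solution for $\ell$ at $v$.

(a) Together with any other $L_i$, the form $L_k$ gives coordinates on $O_v^2$. So we can multiply $L_k(x,y)$ by any unit without changing $(x,y)$ modulo $v$. The other $L_i(x,y)$ are units and keep their square classes.

(b) Since $L_j\equiv L_n\bmod v$, the product $\ell_j\ell_n$ is a square at $v$, and this property is unaffected by changing $\ell_k$. Any tuple of units with this property is soluble. Indeed, $a_1,\dots,a_{2g}$ are distinct modulo $v$, so Lemma~\ref{lWeil} gives $s\in O_v$ with $\ell_0\ell_i(s-a_i)\in O_v^{\times2}$ for $1\leq i\leq2g$. Then $(\ell_0s,\ell_0)$ is a solution.

(c) Here $y$ is a unit and $x\equiv a_jy\bmod v$. Put $\pi=a_n-a_j$ and replace $x$ by $y(a_j+\pi s)$ with $s\in O_v$. The $L_i(x,y)$ with $i\notin\{j,n\}$ keep their square classes, while $L_j(x,y)=y\pi s$ and $L_n(x,y)=y\pi(s-1)$. By Lemma~\ref{lWeil}, we can place $s$ and $s-1$ in any two square classes of units.
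\end{proof}

The next two theorems are proved in \S\ref{sPrimes} and \S\ref{sMinimal} respectively.

\begin{theorem}\label{tRealise}
Let $\ell$ be a template. For infinitely many $t'\in K^\times/K^{\times2}$ we have $\dim\Sel(t')\leq\dim\Sel(t(\ell))$, and some $P\in C^{t'}(K)$ gives a point $[P]-[\infty]$ of infinite order.
\end{theorem}

\begin{theorem}\label{tMinimal}
There is a template $\ell$ with $\dim\Sel(t(\ell))\leq2g+1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{tMain}]
Absolute simplicity is Lemma~\ref{lSimple}. The two theorems give infinitely many $t'$ with
\[
2g+1\leq2g+\rk J^{t'}(K)=\dim J^{t'}(K)/2J^{t'}(K)\leq\dim\Sel(t')\leq2g+1.\qedhere
\]
\end{proof}

\subsection{Finding prime elements}\label{sPrimes}

We use Kai's theorem in the following qualitative form.

\begin{theorem}[{Kai \cite[Theorems 1.1 and 12.1]{Kai}}]\label{tKai}
Let $\psi_0,\dots,\psi_n\in O_K[X,Y]$ have degree $1$, with linear parts that are pairwise linearly independent over $K$. Suppose that no prime ideal divides all values of $\prod_k\psi_k$ on $O_K^2$. Suppose also that for each real place $v$, the linear parts are simultaneously positive at some point of $K_v^2$. Then at some point of $O_K^2$ all the $\psi_k$ are totally positive prime elements.
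\end{theorem}

Kai proves an asymptotic formula for prime values on convex regions. The first supposition makes its constant positive. The second ensures that the region where all $\psi_k$ are totally positive fills a positive proportion of a large box.

\begin{proof}[Proof of Theorem~\ref{tRealise}]
Put $t=t(\ell)$ and $T=T(\ell)$. For $1\leq k\leq n$, choose $r_k\notin S$ at which $\ell_k$ has odd valuation. By (T1) and (T2), the $r_k$ are distinct and lie outside $R$. Let $p$ be attached to $\varnothing$ in $T$, and put $T'=T\cup\{p\}$.

\medskip\noindent\textbf{The primes.}
We claim that there are $x,y\in O_K$ and pairwise coprime prime elements $q_0,\dots,q_n$ with
\[
L_0(x,y)=p\ell_0q_0,\qquad L_k(x,y)=\ell_kq_k\quad(1\leq k\leq n),
\]
such that, in $T'$, the prime $q_0$ is attached to $\{p\}$ and $q_k$ is attached to $\{p,r_k\}$ for $k\geq1$.

Write $\tilde\ell=(p\ell_0,\ell_1,\dots,\ell_n)$. For each $v\in T'$ there is $(x_v,y_v)\in O_v^2$ such that the ratios $L_k(x_v,y_v)/\tilde\ell_k$ are units in the square classes required of the $q_k$. At $r_1,\dots,r_n$ this follows from Lemma~\ref{lFree}, and at the other places of $T$ from (T1). At $p$ all the $\ell_k$ are squares by \eqref{eRec}, so we may take $(u,up)$ with $u$ a non-square unit.

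Choose a totally positive $N\in O_K$ that is divisible by a high power of each finite place of $T'$ and by no other place. Choose $(x_0,y_0)\in O_K^2$ congruent to $(x_v,y_v)$ modulo $NO_v$ at these places, and set
\[
\psi_k=L_k(x_0+NX,\,y_0+NY)/\tilde\ell_k\in O_K[X,Y].
\]
At the finite places of $T'$, all values of $\psi_k$ are units in the required square class. A place outside $T'$ does not divide $N$ and has norm greater than $n$, so it does not divide all values of $\prod_k\psi_k$. At a real place $v$, the linear parts are positive at $(x_v,y_v)$. Theorem~\ref{tKai} now provides $x$, $y$ and the $q_k$.

If two of the $q_k$ generated the same ideal, it would divide $x$ and $y$, and hence every $q_k$. Then $q_1/q_2$ would be a unit of $O_K$ that is a square at all places of $R$ but not at $r_1$. This contradicts \eqref{eR}, and the claim follows.

\medskip\noindent\textbf{The point.}
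Put $t'=\prod_kL_k(x,y)=tpq_0\cdots q_n$. As $p$ varies we obtain infinitely many square classes $t'$. The curve $C^{t'}$ contains $P=(x/y,\,y^{-g-1})$, and $\xi=\delta_{t'}([P]-[\infty])$ satisfies $\xi(E_j)=L_j(x,y)L_n(x,y)$. Thus $\xi$ is unramified at $p$ and ramified at $q_1$, so $\xi\notin\delta_{t'}(M)$ by \eqref{eSplit}. The image under $\delta_{t'}$ of the torsion subgroup of $J^{t'}(K)$ has dimension $2g$, so it equals $\delta_{t'}(M)$. Hence $[P]-[\infty]$ has infinite order.

\medskip\noindent\textbf{The Selmer group.}
For distinct $i,k\geq1$, the identity $L_i-L_k=(a_k-a_i)L_0$ gives
\[
\ell_iq_i\equiv(a_k-a_i)\,p\ell_0q_0\pmod{q_k}.
\]
By \eqref{eRec}, the element $(a_k-a_i)\ell_0\ell_i$ is a square at $q_k$, whereas $[p/q_k]=1$. So $[q_i/q_k]=1+[q_0/q_k]$, which does not depend on $i$. Since these symbols are symmetric, there is a single $\gamma\in\F_2$ with
\[
[q_i/q_k]=\gamma,\qquad[q_0/q_k]=1+\gamma\qquad(i,k\geq1,\ i\neq k).
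\]
We have no control over $\gamma$. The prime $p$ was included to make its value irrelevant.

Let $z\in\Sel(t')$, and put $m_p=\partial_pz$, $m_k=\partial_{q_k}z$ and $\mu=m_0+\dots+m_n$. Let $s$ be one of $p,q_0,\dots,q_n$. The class $z+\delta_{t'}(\partial_sz)$ is trivial at $s$ by Lemma~\ref{lGood}. Apply \eqref{eRecM} to it, with $T$ enlarged by the other new primes. This gives
\[
\sum_{v\neq s}[s/v]\,(\partial_vz+\partial_sz)=0,
\]
where $v$ runs over $r_1,\dots,r_n,p,q_0,\dots,q_n$. Since $n+1$ is even, these equations are
\begin{align*}
s&=p: & \mu&=0,\\
s&=q_0: & m_p+m_0+(1+\gamma)\mu&=0,\\
s&=q_k\ \ (k\geq1): & \partial_{r_k}z+m_k+m_p+m_0+\gamma\mu&=0.
\end{align*}
Whatever the value of $\gamma$, we conclude that
\begin{equation}\label{eLeaves}
m_k=\partial_{r_k}z\quad(1\leq k\leq n),\qquad m_p=m_0=m_1+\dots+m_n.
\end{equation}

Now consider $z^\flat=z+p\otimes m_p+\sum_{k=0}^nq_k\otimes m_k$, which is unramified outside $T$. At a place of $T$ other than the $r_k$, all the new primes are squares, so there $z^\flat=z$ and $t$, $t'$ have the same square class. At $r_k$ the only non-square among them is $q_k$, and Lemma~\ref{lGood} with \eqref{eLeaves} gives
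\[
z^\flat=\delta_{tq_k}(m_k)+q_k\otimes m_k=\delta_t(m_k).
\]
Hence $z\mapsto z^\flat$ is a homomorphism $\Sel(t')\to\Sel(t)$. If $z^\flat=0$, then $\partial_{r_k}z=\partial_{r_k}z^\flat=0$ for all $k\geq1$, so $z=z^\flat=0$ by \eqref{eLeaves}. The homomorphism is therefore injective.
\end{proof}

\subsection{Finding a minimal template}\label{sMinimal}

Templates exist. Pick distinct places $r_1,\dots,r_n\notin S\cup R$, and pick $y\in O_K$ that is a uniformiser at the places of $R$ and a unit at all $w_j$, $w_j'$ and $r_k$. By the Chinese remainder theorem there is $x\in O_K$ such that:
\begin{itemize}
\item $x$ is a unit at every place outside $S$ that divides $y$;
\item $x-a_ky$ is a uniformiser at $r_k$ for each $k$;
\item for each $j$, we have $x/y\not\equiv a_1,\dots,a_n$ modulo $w_j$, and $x/y\equiv2a_j-a_n$ modulo $(w_j')^2$.
\end{itemize}
Then $(L_k(x,y))_k$ is a template.

Fix a template $\ell$ for which $\dim\Sel(t(\ell))$ is as small as possible, and put $t=t(\ell)$.

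\begin{lemma}\label{lRelation}
Let $w\in\{w_j,w_j'\}$, let $k$ be free at $w$, and let $r\notin S$ be a place where $\ell_k$ has odd valuation. Then every $z\in\Sel(t)$ satisfies
\[
\partial_wz=\langle\partial_rz,E_j\rangle E_j .
\]
\end{lemma}

\begin{proof}
Suppose that this fails for $z$. By Lemma~\ref{lMult}(i), the class $z+\delta_t(\partial_rz)\in\Sel(t;r)$ is then ramified at $w$. Take $p$ attached to $\{r,w\}$ in $T(\ell)$, and let $\ell'$ be obtained from $\ell$ by multiplying $\ell_k$ by $p$. Proposition~\ref{pLower} gives $\dim\Sel(t(\ell'))<\dim\Sel(t)$. We reach a contradiction by showing that $\ell'$ is a template.

Only solubility needs checking. It holds at $r$ and $w$ by Lemma~\ref{lFree}, and at the other places of $T(\ell)$ because $p$ is a square there. To treat $p$, let $Z$ be the zero of $L_k$ given by $(1,0)$ if $k=0$ and by $(a_k,1)$ otherwise. For $i\neq k$ put $c_i=L_i(Z)$, which is $1$ or $a_k-a_i$. The element $c_i\ell_i$ is a unit at $r$. It is also a unit at $w$, unless $w=w_j'$ and $\{i,k\}=\{j,n\}$, in which case it has valuation $2$. By \eqref{eRec}, every $c_i\ell_i$ is thus a square at $p$. So any $(x,y)\in O_p^2$ with $(x,y)\equiv Z\bmod p$ and $L_k(x,y)=p\ell_k$ is a solution for $\ell'$ at $p$.
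\end{proof}

\begin{proof}[Proof of Theorem~\ref{tMinimal}]
Fix $r_0\in R$. By \eqref{eSplit}, it is enough to show that $\Sel(t;r_0)$ has at most two elements. Let $z\in\Sel(t;r_0)$. Lemma~\ref{lRelation} with $k=0$ and $r=r_0$ shows that $\partial_{w_j}z=0$ for all $j$. Write $\partial_{w_j'}z=\epsilon_jE_j$ with $\epsilon_j\in\{0,1\}$.

Let $r\notin S$ be a place where some $\ell_k$ has odd valuation. Apply Lemma~\ref{lRelation} with $w=w_j$ if $k\notin\{j,n\}$, and with $w=w_j'$ if $k\in\{j,n\}$. Modulo $2$, we find
\begin{equation}\label{eVal}
\val_r z(E_j)\equiv
\begin{cases}
0&\text{if }k\notin\{j,n\},\\
\epsilon_j&\text{if }k\in\{j,n\}.
\end{cases}
\end{equation}
At all other places outside $S$, the class $z$ is unramified. Hence $z(E_j)(\ell_j\ell_n)^{\epsilon_j}\in K(S)$ for each $j$.

Now let $r\in R$. By \eqref{eVal} with $k=0$, the class $z$ is unramified at $r$, and hence trivial there. A solution $(x,y)$ for $\ell$ at $r$ has $y\equiv0$, so $L_j(x,y)\equiv L_n(x,y)\bmod r$, and $\ell_j\ell_n$ is a square at $r$. It follows from \eqref{eR} that
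\[
z(E_j)=(\ell_j\ell_n)^{\epsilon_j}\qquad(1\leq j\leq2g).
\]

Finally, for $i\neq j$, compare the valuations of the two sides at $w_i'$ modulo $2$. The left side gives $\langle\epsilon_iE_i,E_j\rangle=\epsilon_i$, and the right side gives $\epsilon_j$ by (T3). So all the $\epsilon_j$ are equal, and there are at most two possibilities for $z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHS} L. Alp\"oge, M. Bhargava, W. Ho and A. Shnidman, \emph{Rank stability in quadratic extensions and Hilbert's tenth problem for the ring of integers of a number field}, Invent. Math. 243 (2026), 1129--1139.

\bibitem{CSS} J.-L. Colliot-Th\'el\`ene, A. N. Skorobogatov and P. Swinnerton-Dyer, \emph{Hasse principle for pencils of curves of genus one whose Jacobians have rational $2$-division points}, Invent. Math. 134 (1998), 579--650.

\bibitem{Feng} K. Feng, \emph{Non-congruent numbers, odd graphs and the Birch--Swinnerton-Dyer conjecture}, Acta Arith. 75 (1996), 71--83.

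\bibitem{GP} S. Gajovi\'c and S. W. Park, \emph{Infinitely many hyperelliptic curves of small genus and small fixed rank, and of any genus and rank two}, arXiv:2505.22470.

\bibitem{Har} Y. Harpaz, \emph{Second descent and rational points on Kummer varieties}, Proc. Lond. Math. Soc. 118 (2019), 606--648.

\bibitem{Kai} W. Kai, \emph{Linear patterns of prime elements in number fields}, arXiv:2306.16983.

\bibitem{KM} P. Koymans and A. Morgan, \emph{Constructing Jacobians of rank $1$}. Numbering refers to the arXiv version of September 2025.

\bibitem{KP1} P. Koymans and C. Pagano, \emph{Hilbert's tenth problem via additive combinatorics}, arXiv:2412.01768.

\bibitem{KP2} P. Koymans and C. Pagano, \emph{Elliptic curves of rank one over number fields}, arXiv:2505.16910.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{MR} B. Mazur and K. Rubin, \emph{Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. 181 (2010), 541--575.

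\bibitem{Mil} J. S. Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

\bibitem{PR} B. Poonen and E. Rains, \emph{Random maximal isotropic subspaces and Selmer groups}, J. Amer. Math. Soc. 25 (2012), 245--269.

\bibitem{Sch} E. F. Schaefer, \emph{$2$-descent on the Jacobians of hyperelliptic curves}, J. Number Theory 51 (1995), 219--232.

\bibitem{Sto} M. Stoll, \emph{Implementing $2$-descent for Jacobians of hyperelliptic curves}, Acta Arith. 98 (2001), 245--277.

\bibitem{Yel} J. Yelton, \emph{Boundedness results for $2$-adic Galois images associated to hyperelliptic Jacobians}, Math. Nachr. 294 (2021), 1629--1643.

\bibitem{Zyw1} D. Zywina, \emph{Rank one elliptic curves and rank stability}, arXiv:2505.16960.

\bibitem{Zyw2} D. Zywina, \emph{On the infinitude of elliptic curves over a number field with prescribed small rank}, arXiv:2602.10865.

\end{thebibliography}

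\end{document}
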